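# Cooling of a lattice granular fluid: the diffusive law and its breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the lattice granular fluid of Baldassarri, Marini Bettolo Marconi and Puglisi, keeping the constraint that only approaching neighbours collide, in every dimension $d\ge2$ and for every restitution coefficient $0\le\alpha<1$. Planar simulations gave an energy decay $1/t$ and suggested that one-point quantities are diffusive. We prove that this is false in general. A localized kick cools with an anomalous exponent, and some uncorrelated initial states of finite variance cool more slowly than $t^{-d/2}$ by a power of $t$. All uncorrelated states of finite variance nevertheless cool at least algebraically. For Maxwellian states we prove the lower bound $ct^{-d/2}$. We prove the matching upper bound when the random collision sequence repeats in space with a period below a fixed fraction of $\sqrt t$.

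---

A granular fluid left to itself loses energy at every collision but keeps its momentum. Neighbouring velocities therefore align, and the late stage of cooling is controlled by large, slowly relaxing structures. Mode-coupling theory treats these structures as diffusing and predicts an energy proportional to $t^{-d/2}$, with $t$ counted in collisions per particle [1].

Idealized models allow this picture to be tested. The mean-field models of Ulam and of Ben-Naim and Krapivsky [2] contain no spatial correlations. Baldassarri, Marini Bettolo Marconi and Puglisi (BMP) restored them by fixing the grains on a lattice and letting neighbours collide when they approach each other [3,4]. On the triangular lattice they measured an energy decay $t^{-1}$. Vortices and shocks showed that the dynamics is nonlinear, but one-point quantities appeared to follow the diffusion equation.

Later analytic work has mostly dropped this kinematic constraint. The collision rule is then linear, as in the scalar lattice models of Refs. [5,6] and in the averaging process [7]. Ostojic, Panja and Nienhuis kept the constraint and studied the chain by simulation and a mean-field theory [8]. We know of no earlier rigorous decay estimate for the constrained model in $d\ge2$.

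In this paper we obtain such estimates. Our findings are the following.

i) Maxwellian states never cool faster than $t^{-d/2}$. They cool exactly at this rate if the collision sequence has a spatial period below a fixed fraction of $\sqrt t$ (Theorem 1).

ii) In the original model, every uncorrelated state of finite variance cools at least algebraically (Theorem 2).

iii) In the original model, the energy itself can be non-diffusive. There is $\delta>0$ such that a localized kick keeps an energy of order at least $t^{-d/2+2\delta}$ (Theorem 3). As a result, the law $t^{-d/2}$ fails for some uncorrelated states of finite variance (Theorem 4).

We now define the model. Let $d\ge2$, and let $\Lambda$ be the set of points of $2^{-1/2}\mathbb Z^{d+1}$ whose coordinates sum to zero, viewed as a lattice in $\mathbb R^d$. It is triangular for $d=2$ and face-centred cubic for $d=3$. Its bond directions are the unit vectors $\sigma_{jl}=(\mathbf e_j-\mathbf e_l)/\sqrt2$, $j<l$, which include a basis of $\Lambda$. Two distinct axes $\mathbb R\sigma$ make an angle of at least $60^\circ$. A set of directions spans $\mathbb R^d$ if its pairs $\{j,l\}$ form a connected graph on the $d+1$ indices.

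Each site carries a velocity $v_x\in\mathbb R^d$. For the bond $b=(x,\sigma)$ joining $x$ to $x+\sigma$, put
$$s_b(v)=(v_{x+\sigma}-v_x)\cdot\sigma,\qquad q_b(v)=\max(-s_b(v),0).$$
Each bond has a Poisson clock of rate one, independent of the initial velocities. When it rings,
$$v_x\to v_x-p\,q_b\,\sigma,\qquad v_{x+\sigma}\to v_{x+\sigma}+p\,q_b\,\sigma,\qquad p=\frac{1+\alpha}2. \tag{1}$$
This is the BMP rule, with the sign convention of Ref. [4] and with time counting attempted collisions. We set $\kappa=2p(1-p)=(1-\alpha^2)/2$.

The clocks are independent, as in BMP's random sequential update, unless we say otherwise. In Theorem 1 we also allow *periodic clocks*. For these, $L(t)\ge2$ is a nondecreasing integer step function, each value of which divides the next. At time $t$, bonds that differ by a vector of $L(t)\Lambda$ share a clock, and different classes have independent clocks. Bonds sharing a clock have no common site.

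In both cases the law of the clocks is translation invariant. The expected number of time-ordered chains of $n$ adjacent rings that start at a given site and end before time $t$ is at most $(Ct)^n/n!$. Hence $v_x(t)$ depends almost surely on finitely many rings and initial velocities. Likewise, a finitely supported disturbance keeps a finite support whose radius has all moments. This justifies the uses of Dynkin's formula below.

An *uncorrelated state* has independent, identically distributed initial velocities $X_x$ with mean zero and $\epsilon_0=\mathbb E|X_0|^2\in(0,\infty)$. Its energy per particle is $\epsilon(t)=\mathbb E|v_0(t)|^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ product and norm, and $\|v\|_1=\sum_x|v_x|$. The $\ell^2$ norm on the ball $B_R=\{|x|\le R\}$ is $\|\cdot\|_{B_R}$. Constants $c,C>0$ depend only on $d$ and $\alpha$ and may change from line to line.

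Our first tool is that collisions bring different configurations closer. Rule (1) is an over-relaxed projection onto a half-space, as in the relaxation method for linear inequalities [9]. The weighted estimate below follows Gaffney's method [10].

Run two fields $v,v'$ with the same clocks, and put $z=v-v'$ and $g_b=q_b(v)-q_b(v')$. Since $q_b$ is a nonincreasing 1-Lipschitz function of $s_b$, we have $g_b\,s_b(z)\le-g_b^2$. Take weights $\phi_x>0$, and write $y=x+\sigma$ and $\bar\phi=(\phi_x+\phi_y)/2$. A ring of $b=(x,\sigma)$ changes $\phi_x|z_x|^2+\phi_y|z_y|^2$ by
$$
\begin{aligned}
\Delta_b&=\bar\phi\,\big(2p\,g_b s_b(z)+2p^2g_b^2\big)+p\,g_b(\phi_y-\phi_x)(z_x+z_y)\cdot\sigma\\
&\le-\kappa\bar\phi\,g_b^2+|\phi_y-\phi_x|\,|g_b|\,(|z_x|+|z_y|)\\
&\le\frac{(\phi_y-\phi_x)^2}{2\kappa\bar\phi}\,\big(|z_x|^2+|z_y|^2\big).
\end{aligned}\tag{2}
$$
This has three consequences.

First, take $\phi=1$. For fixed clocks the evolution is 1-Lipschitz in $\ell^2$, and
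$$\kappa\int_0^\infty\sum_b\mathbb E\,g_b^2\,dt\le\|z(0)\|^2. \tag{3}$$

Second, take $\phi_x=e^{-|x|/R}$ with $R\ge1$. For given initial fields, Gronwall's lemma yields
$$\mathbb E\sum_xe^{-|x|/R}|z_x(t)|^2\le e^{Ct/R^2}\sum_xe^{-|x|/R}|z_x(0)|^2. \tag{4}$$
For data of infinite support this follows by truncation and Fatou's lemma. With $v'=0$ it shows that $\epsilon(t)$ is locally bounded.

Third, for $v'=0$ and $\phi=1$ the first line of (2) equals $-\kappa q_b^2$. Translation invariance then gives
$$\dot\epsilon=-\kappa D,\qquad D=\sum_\sigma\mathbb E\,q_{(0,\sigma)}^2. \tag{5}$$

The dissipation $D$ does not see receding pairs, so it does not control the velocity gradient. Our second tool shows that it still controls the short-wavelength part of the structure factor. It is a one-sided form of Nash's inequality, which we use as in Schonbek's Fourier splitting [11].

Let $dk$ be normalized Lebesgue measure on the Brillouin zone, and put $|k|=\max_\sigma|e^{ik\cdot\sigma}-1|$. The set $\{|k|<1/\ell\}$ has measure at most $C\ell^{-d}$. For a translation invariant random field of energy $\epsilon<\infty$, let $\nu$ be the trace of its spectral measure. Put $\epsilon_<(\ell)=\nu\{|k|<1/\ell\}$.

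**Lemma 1.** *For $\ell\ge1$ we have $\epsilon-\epsilon_<(\ell)\le C\ell\sqrt{D\epsilon}$, and hence*
$$\epsilon\le C\ell^2D+2\epsilon_<(\ell). \tag{6}$$
*For a finitely supported field,*
$$\|v\|^2\le C\ell^2\sum_bq_b^2+C\ell^{-d}\|v\|_1^2. \tag{7}$$

*Proof.* Fix a direction $\sigma$ and an integer $m\ge1$. Put $a=v_0\cdot\sigma$ and $a'=v_{m\sigma}\cdot\sigma$. The positive part $(a-a')^+$ is at most the sum of $q_b$ over the $m$ intervening bonds, so its $L^2$ norm is at most $m\sqrt D$.

The increasing function $\psi(u)=u|u|$ satisfies
$$\tfrac12(a-a')^2\le|\psi(a)-\psi(a')|\le|a-a'|\,(|a|+|a'|).$$
Because $\psi(a)-\psi(a')$ has mean zero,
$$\mathbb E(a-a')^2\le4\,\mathbb E\big(\psi(a)-\psi(a')\big)^+\le4\,\mathbb E\big[(a-a')^+(|a|+|a'|)\big]\le8m\sqrt{D\epsilon}.$$

The left side equals $\int2(1-\cos mk\cdot\sigma)\,d\nu_\sigma$, where $\nu_\sigma$ is the spectral measure of $v\cdot\sigma$. Average over $m=1,\dots,M$ with $M=\lceil8\ell\rceil$, using $|\sum_{m=1}^Me^{im\theta}|\le2/|e^{i\theta}-1|$. This gives
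$$\nu_\sigma\big\{|e^{ik\cdot\sigma}-1|\ge1/(2\ell)\big\}\le8M\sqrt{D\epsilon}. \tag{8}$$

Now let $|k|\ge1/\ell$, with the maximum attained at $\sigma_{jl}$. For each third index $n$, the directions joining $n$ to $j$ and to $l$ form a triangle with $\sigma_{jl}$. One of them therefore satisfies $|e^{ik\cdot\sigma}-1|\ge1/(2\ell)$. The directions so selected, together with $\sigma_{jl}$, form a connected graph and hence span $\mathbb R^d$.

There are finitely many spanning sets, and the matrix spectral measure is positive semidefinite. Thus on $\{|k|\ge1/\ell\}$ the measure $\nu$ is at most $C$ times the sum over $\sigma$ of the $\nu_\sigma$, each restricted as in (8). This proves the first claim, and Young's inequality gives (6).

For (7), replace expectations by sums over translates. Then $d\nu=|\hat v|^2dk\le\|v\|_1^2\,dk$. ∎

It remains to control the long wavelengths. If $I_b(t)$ is the total impulse $p\,q_b$ exchanged across $b$ up to time $t$, momentum conservation reads
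$$v_x(t)=X_x+\sum_\sigma\sigma\,\big(I_{(x-\sigma,\sigma)}(t)-I_{(x,\sigma)}(t)\big). \tag{9}$$
The martingale $I_b(t)-p\int_0^tq_b\,d\tau$ has variance at most $\int_0^tD\,d\tau\le\epsilon_0/\kappa$. Therefore
$$\big(\mathbb E\,I_b(t)^2\big)^{1/2}\le\int_0^t\sqrt D\,d\tau+\sqrt{\epsilon_0/\kappa}. \tag{10}$$

We begin with the results that support the diffusive picture.

**Theorem 1.** *Let the $X_x$ be standard Gaussian vectors.*

*(a) For independent or periodic clocks, $\epsilon(t)\ge c(1+t)^{-d/2}$.*

*(b) There is $\eta_0=\eta_0(d,\alpha)>0$ such that, for periodic clocks with $L(t)\le\eta_0\sqrt t$ for all $t\ge t_1$,*
$$\epsilon(t)\le Ct^{-d/2}+\epsilon_0\,(t_1/t)^d\qquad(t\ge t_1).$$

In particular, for every fixed period, $t^{d/2}\epsilon(t)$ eventually lies between two positive constants that do not depend on the period.

*Proof.* (a) We use a shift argument of Chapman–Robbins type [12]. For $R\ge1$, let $f_x$ be $(1-|x|/R)^+$ times a fixed vector, normalized so that $\|f\|=1$. Then $\sum_bs_b(f)^2\le CR^{-2}$ and $\|f\|_1\le CR^{d/2}$.

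Let $z$ be the solution started from $X+f$ minus the solution $v$ started from $X$. By (3) and the Cauchy–Schwarz inequality,
$$\mathbb E\langle f,z(t)\rangle=1+p\int_0^t\sum_bs_b(f)\,\mathbb E g_b\,d\tau\ge1-C\sqrt t/R.$$
This is at least $1/2$ when $R$ is a large multiple of $\sqrt{1+t}$.

Put $F=\langle f,v(t)\rangle$. The law of $X+f$ has density $\exp(\langle f,X\rangle-\frac12)$ with respect to that of $X$, and this density has variance $e-1$. Hence
$$\tfrac12\le\mathbb E\Big[F\big(e^{\langle f,X\rangle-1/2}-1\big)\Big]\le\sqrt{(e-1)\,\mathbb EF^2}\le C\|f\|_1\sqrt{\epsilon(t)}.$$
This proves (a).

(b) Write $v(t)=\bar v+\tilde v$, where $\bar v$ is the conditional mean given the clocks. The two fields are uncorrelated, so their spectral measures add.

The Gaussian Poincaré inequality states that a $K$-Lipschitz function of finitely many independent standard Gaussian variables has variance at most $K^2$ [13]. Applied with the clocks fixed, it gives $\mathbb E\langle f,\tilde v\rangle^2\le\|f\|^2$ for every finitely supported $f$. So the spectral measure of each Cartesian component of $\tilde v$ is at most $dk$, and $\tilde v$ contributes at most $C\ell^{-d}$ to $\epsilon_<(\ell)$.

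The field $\bar v$ is periodic under $L\Lambda$, where $L=L(t)$. So are the conditional means of the $I_b$. By (9), the sum of $\bar v$ over a period cell therefore vanishes. Its spectral measure is carried by nonzero $k$ for which every $e^{ik\cdot\sigma}$ is an $L$-th root of unity. Such $k$ have $|k|\ge2\sin(\pi/L)\ge4/L$.

For $\ell\ge L$, equations (5) and (6) now give
$$\epsilon\le-C_1\ell^2\dot\epsilon+C\ell^{-d}.$$
Choose $\eta_0^2=1/(C_1d)$ and $\ell=\eta_0\sqrt t$. Then $\frac{d}{dt}(t^d\epsilon)\le Ct^{d/2-1}$ for $t\ge t_1$. Integration from $t_1$ proves (b). ∎

With no Gaussian assumption and no periodicity, the same tools still give a power law.

**Theorem 2.** *There is $\gamma=\gamma(d,\alpha)>0$ such that every uncorrelated state satisfies $\epsilon(t)\le C\epsilon_0t^{-\gamma}$ for $t\ge1$.*

*Proof.* The rule (1) is positively homogeneous, so we may take $\epsilon_0=1$. On $\{|k|<1/\ell\}$ each difference in (9) has a Fourier multiplier of modulus below $1/\ell$. Thus (10) and $d\ge2$ give
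$$\sqrt{\epsilon_<(\ell)}\le C\ell^{-1}\Big(1+\int_0^t\sqrt D\,d\tau\Big).$$
Taking $\ell=\sqrt t$ in (6), we obtain for $t\ge1$
$$\epsilon\le CtD+\frac Ct+\frac Ct\Big(\int_0^t\sqrt D\,d\tau\Big)^2.$$

Let $0<\gamma\le\frac12$ and $H=\int_0^Tt^\gamma D\,dt$, with $T\ge1$. Hardy's inequality [14] states that
$$\int_0^Tt^{\gamma-2}\Big(\int_0^t\sqrt D\,d\tau\Big)^2dt\le\frac{4H}{(1-\gamma)^2}.$$
Hence $\int_1^Tt^{\gamma-1}\epsilon\,dt\le C(1+H)$, with $C$ independent of $\gamma$. Integrating (5) against $t^\gamma$ gives
$$T^\gamma\epsilon(T)+\kappa H=\gamma\int_0^Tt^{\gamma-1}\epsilon\,dt\le1+C\gamma(1+H).$$
It suffices to choose $\gamma$ with $C\gamma\le\kappa$. ∎

For the diffusion equation, Theorem 2 holds with $\gamma=d/2$. We now show that it does not hold with this exponent for the granular fluid. The failure is already visible for a localized disturbance. Put $\rho(x)=\sqrt{1+|x|^2}$ and $W(v)=\|\rho^dv\|$.

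**Theorem 3.** *There is $\delta=\delta(d,\alpha)>0$ with the following property. Let $v(0)$ have finite support and total momentum $P\ne0$. Then for $t\ge t_*$,*
$$\mathbb E\|v(t)\|_1\ge c_*|P|\,t^{\delta},\qquad\mathbb E\|v(t)\|_{B_{C\sqrt t}}\ge c_*|P|\,t^{\delta-d/4}.$$
*Here $c_*>0$ and $t_*$ depend only on $d$, $\alpha$ and $W(v(0))/|P|$.*

The total energy is thus at least of order $t^{-d/2+2\delta}$. Under diffusion $\|v\|_1$ cannot grow. It cannot grow on the chain either, because there a collision is a doubly stochastic mixing of two scalars.

The mechanism is a growth of radial momentum, since colliding grains always push each other apart. Radial momentum also governs blasts in granular gases of moving particles, where it is found to be asymptotically conserved [15]. We use it as a monotone functional in the manner of Morawetz [16]. The resulting exponent is anomalous in the sense of Barenblatt and Sivashinskii [17].

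Let $h=\nabla\rho=x/\rho$, and define
$$N=\|v\|,\qquad Q=\langle h,v\rangle,\qquad G=\sum_bs_b(h)\,q_b(v).$$
Along a line of direction $\sigma$ at distance $\lambda$ from the origin, $\partial_\sigma^2\rho=(1+\lambda^2)/\rho^3$. The quantity $s_b(h)$ is the integral of this over the bond, so it is positive. A ring of $b$ increases $Q$ by $p\,s_b(h)q_b$.

The Cauchy–Schwarz inequality gives, for $R\ge1$,
$$\sum_{|x|>R}|v_x|\le CR^{-d/2}W,\qquad\|v\|_1\le CR^{d/2}\|v\|_{B_R}+CR^{-d/2}W. \tag{11}$$
The next lemma shows that a disturbance which is neither concentrated at the centre nor located far away must produce radial momentum.

**Lemma 2.** *For finitely supported $v$ and $1\le r\le R$,*
$$\|v\|_1\le C\big(r^{d/2}N+R^{-d/2}W+R^4r^{-2}G\big).$$

*Proof.* The sites with $|x|<2r$ or $|x|>R$ are covered by the first two terms.

Take a lattice line $\Gamma$ of direction $\sigma$ at distance at least $r$ from the origin, and let $S$ be the sum of $q_b$ over its bonds in $B_{5R}$. For $x\in\Gamma\cap B_R$ and an integer $m\in(2R,4R]$,
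$$v_{x-m\sigma}\cdot\sigma-S\le v_x\cdot\sigma\le v_{x+m\sigma}\cdot\sigma+S.$$
There are at least $R$ such integers, and the sites $x\pm m\sigma$ lie outside $B_R$. Average over $m$, and sum over the at most $3R$ sites $x$:
$$\sum_{x\in\Gamma\cap B_R}|v_x\cdot\sigma|\le3\sum_{y\in\Gamma\setminus B_R}|v_y|+3RS.$$

Every bond contributing to $S$ has $s_b(h)\ge r^2/(6R)^3$. Summing over all such lines and using (11), we get
$$\sum_\sigma\ \sum_{x\in B_R,\ \operatorname{dist}(x,\mathbb R\sigma)\ge r}|v_x\cdot\sigma|\le CR^{-d/2}W+CR^4r^{-2}G.$$

If $|x|\ge2r$ and $\operatorname{dist}(x,\mathbb R\sigma)<r$, then $x$ makes an angle below $30^\circ$ with that axis. This can happen for at most one $\sigma$. Since $d\ge2$, the remaining directions span $\mathbb R^d$, and their components control $|v_x|$. ∎

*Proof of Theorem 3.* Normalize $|P|=1$, so that $\|v(t)\|_1\ge1$ at all times. The letter $A$ denotes constants that may also depend on $W(v(0))$.

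*Step 1: evolution inequalities.* Let $\mathcal L$ be the generator, and put $\mathcal D=\sum_bq_b^2$. Equation (2) with $v'=0$ and $\phi=\rho^{2d}$, followed by Hölder's inequality, gives
$$\mathcal L(W^2)\le C\|\rho^{d-1}v\|^2\le CW^{2-2/d}N^{2/d}.$$
Also $\mathcal L(N^2)=-\kappa\mathcal D$. By concavity of the square root,
$$\mathcal LQ=pG,\qquad\mathcal LN\le-\frac{\kappa\mathcal D}{2N},\qquad\mathcal LW\le CW^{1-2/d}N^{2/d}. \tag{12}$$

Introduce the diffusively rescaled averages
$$n(t)=t^{d/4}\,\mathbb EN,\qquad w(t)=t^{-d/4}\,\mathbb EW,\qquad Z(t)=\mathbb E\|v\|_1.$$
Young's inequality gives $\mathcal LW\le W/(4t)+Ct^{d/2-1}N$, so $t\dot w\le-w/4+Cn$. For a time $t_0\ge1$ to be fixed below, put $J(T)=\int_{t_0}^Tn\,dt/t$. Then
$$w(T)+\frac14\int_{t_0}^Tw\,\frac{dt}t\le w(t_0)+CJ(T). \tag{13}$$
Since $N\le W$, $|Q|\le CW$ and $\mathcal LW\le CW$, the values of $n$, $w$ and $|\mathbb EQ|$ at $t_0$ are at most $A$.

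*Step 2: an interpolation inequality.* One of the two terms on the right of (7) is at least $N^2/2$. In either case,
$$N\le C\ell^2\mathcal D/N+C\ell^{-d/2}\|v\|_1.$$
Insert Lemma 2 with $r=\ell/\ell_0$, where $\ell_0=\ell_0(d)\ge1$ is large enough for the term in $N$ to be absorbed on the left. For $\ell_0\le\ell\le R$ this gives
$$N\le C\big(\ell^2\mathcal D/N+(\ell R)^{-d/2}W+R^4\ell^{-2-d/2}G\big). \tag{14}$$

*Step 3: the radial momentum controls the history.* In (14) take $\ell=\eta\sqrt t$ and $R=K\sqrt t$, where $\eta\le1\le K$ and $t\ge t_0=(\ell_0/\eta)^2$. Take expectations, use (12), and multiply by $t^{d/4}$:
$$n\le C\eta^2\Big(\frac d4n-t\dot n\Big)+C(\eta K)^{-d/2}w+CK^4\eta^{-2-d/2}\,t\,\frac d{dt}\mathbb EQ.$$
Integrate against $dt/t$. By (13), $n(T)\ge0$ and $\mathbb EQ\le Z$,
$$J(T)\le A+C\big(\eta^2+(\eta K)^{-d/2}\big)J(T)+CK^4\eta^{-2-d/2}Z(T).$$
Here $C$ does not depend on $\eta$ or $K$. Fix $\eta$ small and then $K$ large, both depending only on $d$ and $\alpha$. We obtain
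$$J(T)\le A+CZ(T). \tag{15}$$

*Step 4: growth.* Equation (11) with $R=\sqrt t$ gives $Z\le C(n+w)$. Put $Y(T)=\int_{t_0}^TZ\,dt/t$. By (13) and (15),
$$Y(T)\le A_1+C_2Z(T)=A_1+C_2T\,\dot Y(T),$$
where $C_2$ does not depend on the initial data.

Since $Z\ge1$, we have $Y(t_2)\ge A_1+1$ at $t_2=t_0e^{A_1+1}$. Set $\delta=1/C_2$. The differential inequality gives $Y(T)-A_1\ge(T/t_2)^\delta$ for $T\ge t_2$, and therefore
$$Z(T)\ge\delta\,(T/t_2)^\delta.$$
This is the first claim.

By (13) and (15), $w\le A+CZ$. Since $Z\to\infty$, we get $w\le CZ$ for $t\ge t_*$. Apply (11) with $R$ a large multiple of $\sqrt t$, so that its last term has expectation at most $Z/2$. Then $\mathbb E\|v(t)\|_{B_R}\ge cZ(t)\,t^{-d/4}$, which is the second claim. ∎

A sufficiently fast grain in an uncorrelated state acts as a kick on its surroundings. This carries the anomaly over to the energy per particle.

**Theorem 4.** *There is $t_*=t_*(d,\alpha)$ such that every uncorrelated state satisfies, for $t\ge t_*$,*
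$$\epsilon(t)\ge c\,t^{-d/2+2\delta}\;\mathbb E\big[\,|X_0|^2;\ |X_0|^2>C\epsilon_0t^d\,\big].$$

*Proof.* Let $u^\xi$ be the solution, with the same clocks, started from velocity $\xi$ at the origin and zero elsewhere. For this state $W/|P|=1$. By Theorem 3 and Jensen's inequality, for $t\ge t_*\ge1$ and $R=C\sqrt t\ge\sqrt t$,
$$\mathbb E\|u^\xi(t)\|_{B_R}^2\ge\theta|\xi|^2,\qquad\theta=c\,t^{-d/2+2\delta}.$$

Call a site hot if $|X_x|^2>U$, where $U=C_3\epsilon_0t^d$, and put $\mu=\mathbb E[|X_0|^2;\,|X_0|^2>U]$. Let $\mathcal H$ be the event that the origin is the only hot site in $B_{2R}$. The translates of $\mathcal H$ by the sites of $B_R$ are disjoint. Translation invariance therefore gives
$$\epsilon(t)\ge\mathbb E\big[\|v\|_{B_R}^2;\mathcal H\big]\ge\tfrac12\mathbb E\big[\|u^{X_0}\|_{B_R}^2;\mathcal H\big]-\mathbb E\big[\|v-u^{X_0}\|_{B_R}^2;\mathcal H\big].$$

By Markov's inequality, the probability that another site of $B_{2R}$ is hot is at most $CR^d\epsilon_0/U$. This is at most $1/2$ for large $C_3$. By independence, the first term on the right is then at least $\theta\mu/4$.

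Applying (4) conditionally on $X$, we bound the second term by
$$C\sum_{y\ne0}e^{-|y|/R}\,\mathbb E\big[|X_y|^2;\ 0\text{ is hot}\big]\le CR^d\epsilon_0\,\frac\mu U\le\frac C{C_3}\,t^{-d/2}\mu.$$
This is at most $\theta\mu/8$ for large $C_3$. ∎

Two examples show what Theorem 4 implies. First, let $\mathbb P(|X_0|>u)$ be of order $u^{-\beta}$ for large $u$, with $2<\beta<2+4\delta/d$. The variance is finite, so the diffusion equation would give an energy of order $t^{-d/2}$. Instead, for large $t$,
$$t^{d/2}\epsilon(t)\ge\text{const}\cdot t^{\,2\delta-d(\beta-2)/2}\longrightarrow\infty.$$

Second, give each grain a symmetrically distributed unit velocity with probability $\varrho$, and leave it at rest otherwise. Then $\epsilon(t)\ge c\,\epsilon_0t^{-d/2+2\delta}$ for $t_*\le t\le c\varrho^{-1/d}$. Together with Theorem 2, this gives for $t\ge t_*$
$$c\,t^{-d/2+2\delta}\ \le\ \sup\frac{\epsilon(t)}{\epsilon_0}\ \le\ C\,t^{-\gamma}.$$
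The supremum may be taken over all uncorrelated states, or only over those with bounded velocities.

In summary, the kinematic constraint affects even the simplest one-point quantity. Cooling from an uncorrelated state is always at least algebraic, but its exponent depends on the state and can be strictly smaller than $d/2$. The diffusive value is recovered for Maxwellian states with periodic clocks, where the Gaussian statistics prevents any amplification of long wavelengths.

These results do not contradict the BMP simulations, which started from light-tailed velocities. For Maxwellian states with fully independent clocks, we have proved the lower bound of order $t^{-d/2}$ but only the upper bound of order $t^{-\gamma}$. What is missing there is a bound on the long-wavelength part of the conditional mean $\bar v$. The optimal value of $\delta$ also remains to be found.
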